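\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Note}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\wG}{\widetilde\Gamma}

\begin{document}
\title[Criteria for Birkhoff asymptotics]{Necessary and sufficient conditions for Birkhoff asymptotics of solutions of ordinary differential equations with distribution coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this paper is to determine exactly when the solutions of the equation
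\begin{equation}\label{eq}
l(y)=(-1)^m\la^n\varrho(x)y,\qquad x\in[0,1],\quad n=2m,
\end{equation}
have Birkhoff asymptotics as $\la\to\infty$. Here
\begin{multline*}
l(y)=\sum_{k=0}^m(-1)^{m-k}(\tau_ky^{(m-k)})^{(m-k)}\\
+i\sum_{k=0}^{m-1}(-1)^{m-k-1}\bigl[(\sigma_ky^{(m-k-1)})^{(m-k)}+(\sigma_ky^{(m-k)})^{(m-k-1)}\bigr]
\end{multline*}
is the normal form of a general expression of even order \cite{MS}, and the factor $(-1)^m$ in \eqref{eq} merely rotates the $\la$-plane. Apart from positivity, we assume only the conditions used to give the equation a meaning:
\begin{equation}\label{cond}
\tau_0,\varrho>0\ \text{a.e.},\quad \varrho\in L_1,\qquad
\tau_0^{-1/2},\ \tau_0^{-1/2}\tau_k^{(-k)},\ \tau_0^{-1/2}\sigma_k^{(-k)}\in L_2\quad(k\ge0).
\end{equation}
The superscript $(-k)$ denotes a $k$-fold distributional primitive. Put $\rho=(\varrho/\tau_0)^{1/n}$ and $p(x)=\int_0^x\rho$, and let $b_1,\dots,b_n$ be the $n$th roots of unity. The formulas in question, for solutions $y_1,\dots,y_n$ and their quasi-derivatives of order $0\le j<n$, are
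\begin{equation}\label{asym}
y_k^{[j]}(x,\la)=(\la b_k)^je^{\la b_kp(x)}\Bigl[\rho^{\,j-\frac{n-1}2}\,\tau_0^{\mp\frac12}\exp\Bigl(\frac{2i}n\int_0^x\frac{\sigma_0}{\tau_0}\Bigr)+\zeta_{jk}(x,\la)\Bigr],\quad \|\zeta_{jk}\|_{L_\infty}\to0,
\end{equation}
with the minus sign for $j<m$ and the plus sign for $j\ge m$.

A ray on which $\Re\la b_j=\Re\la b_l$ for some $j\ne l$ is called \emph{critical}. These rays cut the plane into open sectors $\Gamma$. An \emph{inner sector} $\Gamma_\eps$ consists of the points of $\Gamma$ at angular distance at least $\eps>0$ from its sides. An \emph{extended sector} is a set $\wG=\{\la:\operatorname{dist}(\la,\Gamma)\le d\}$ with $d\ge0$. Extended sectors cover the half-strips in which the eigenvalues of regular boundary value problems lie.

For smooth coefficients, formulas \eqref{asym} go back to Birkhoff \cite{Bi}. Rykhlov \cite{Ry} treated systems with summable coefficients, and Shkalikov and Vladykina \cite{SV} treated singular second order equations. Our starting point is the theorem of Savchuk and Shkalikov \cite[Theorem 4]{SS}: \emph{if \eqref{cond} holds and $\tau_0,\varrho$ are positive and absolutely continuous on $[0,1]$, then \eqref{asym} holds in all extended sectors}. Later work covers more general diagonal leading matrices and longer expansions \cite{KS1,KS2}, the half-line \cite{Ku}, and spectral data \cite{Bo}. When applied to \eqref{eq}, these results still require an absolutely continuous diagonalizing matrix.

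For rougher coefficients, the closest results known to us concern $n=2$. Tarama \cite{Ta} proved energy estimates, uniform in the real parameter, under an integral Zygmund condition. Fanelli and Zuazua \cite{FZ} applied them to observability and studied their sharpness. Bessonov and Denisov \cite{BD} obtained two-sided estimates of the Szeg\H{o} entropy of a diagonal canonical system by a sum of local oscillations of its coefficients. That sum is akin to the quantity $\Delta$ in Theorem \ref{t1}.

We remove the assumption of absolute continuity and replace it by conditions that are both necessary and sufficient. For $m\ge2$ the results read as follows. For $m=1$ the conditions are imposed only on the product $\varrho\tau_0$, as a function of $t=p(x)$.

\begin{enumerate}
\item Formulas \eqref{asym} hold in the inner sectors if and only if $\tau_0$ and $\varrho$ are positive and continuous on $[0,1]$ (after a change on a null set) and
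\[
\int_0^{1-h}\bigl(|\tau_0(x+h)-\tau_0(x)|^2+|\varrho(x+h)-\varrho(x)|^2\bigr)dx=o(h).
\]
In the absence of lower order terms we also find the exact order of the remainder.
\item They hold in the extended sectors if and only if, in addition, $m$ explicit second order equations have the standard asymptotics for real values of the parameter.
\item Suppose that $\tau_0,\varrho$ are positive and continuous, with second differences $O(h)$ in $L_1$. Then \eqref{asym} holds in the extended sectors if and only if $\int_0^xe^{i\nu p}\,d\log\tau_0$ and $\int_0^xe^{i\nu p}\,d\log\varrho$ tend to zero uniformly in $x$ as $\nu\to\infty$. This is automatic when the second differences are $o(h)$. The latter class contains all absolutely continuous functions, and also functions that are differentiable almost nowhere.
\item The condition $O(h)$ in (3) cannot be relaxed to $O(h\psi(h))$ for any $\psi\to\infty$. Moreover, the functions $v$ for which \eqref{asym} holds in the extended sectors with $\tau_0=\varrho=e^v$ do not form a linear space. Thus a nonlinear condition, as in (2), is unavoidable.
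\end{enumerate}

As in \cite{SS}, the equation is studied through a first order system
\begin{equation}\label{sys}
\frac{du}{dx}=\la V(x)u+A(x)u+C(x,\la)u,\qquad x\in[0,1].
\end{equation}
Its size $n\ge2$ may be even or odd. We assume the following.

\smallskip
\noindent(i) $V=\diag\{a_1,\dots,a_n\}P$, where $(Pu)_j=u_{j+1}$ with indices modulo $n$, and the functions $a_j\in L_1$ are positive a.e.

\noindent(ii) The matrix $A$ is diagonal and summable.

\noindent(iii) $\gamma(\la):=\|C(\cdot,\la)\|_{L_1}\to0$ as $\la\to\infty$.
\smallskip

These are the systems produced by scalar equations, and our necessity proof uses their cyclic structure. We do not treat general leading matrices, or the $L_\mu$ refinements of the remainder obtained in \cite{SS}.

Several of our tools are known. Smoothing the coefficients at the scale $1/|\la|$ comes from \cite{CDS}. A corrector that exploits second differences was used in \cite{Ta}. Lemma \ref{l2} rests on the Harris--Lutz substitution \cite{HL}, and its use with $L_2$ norms is a version of the Hartman--Wintner theorem \cite{HW}. The oscillatory integrals $\Upsilon$ are modelled on those in \cite{SS}. The example behind (4) uses the fact, familiar from rough path theory \cite{Ly}, that many small loops can have a large product integral. Related failures of linear estimates for Dirac systems appear in \cite{MTT,De}.

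Section 2 contains the smoothing and perturbation lemmas. In Section 3 we prove the criteria for system \eqref{sys}. In Section 4 we transfer them to equation \eqref{eq} and construct the example.

\section{Auxiliary results}

Put $\rho=(a_1\cdots a_n)^{1/n}\in L_1$, $p(x)=\int_0^x\rho$ and $T=p(1)$. Since $\rho>0$ a.e., the function $p^{-1}$ is absolutely continuous. We take $t=p(x)\in[0,T]$ as the independent variable. The symbol $|\cdot|$ denotes the Euclidean or the operator norm, and $\|\cdot\|_q$ the norm in $L_q[0,T]$. Constants $C$ do not depend on $\la$, and $|\la|$ is assumed large.

Define a real vector function $g=(g_1,\dots,g_n)$ by
\[
g_{j+1}-g_j=\log(\rho/a_j),\qquad g_1+\dots+g_n=0.
\]
Fix a sector $\Gamma$ and number the roots of unity so that $\Re\la b_1>\dots>\Re\la b_n$ in $\Gamma$. Then
\begin{equation}\label{order}
\Re\la(b_j-b_l)\ge-2d\qquad(j<l,\ \la\in\wG).
\end{equation}
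Put $B=\diag\{b_k\}$, $E=e^{\la tB}$, $\Omega=(b_k^{j-1})_{j,k=1}^n$, and
\[
W=\diag\{e^{g_j}\}\,\Omega=\Omega e^H,\qquad H=\Omega^{-1}\diag\{g_j\}\,\Omega,\qquad H_{jl}=\frac1n\sum_{s=1}^ng_s\Bigl(\frac{b_l}{b_j}\Bigr)^{s-1}.
\]
The matrix $\Omega/\sqrt n$ is unitary and $P\Omega=\Omega B$. Hence $V=\rho WBW^{-1}$. The matrices $H(t)$ are Hermitian, have zero diagonal and commute with one another. For $A=C=0$, system \eqref{sys} becomes the \emph{principal system}
\begin{equation}\label{pr}
u'=\la WBW^{-1}u,\qquad\text{that is,}\qquad u_j'=\la e^{g_j-g_{j+1}}u_{j+1}.
\end{equation}

Let $\alpha=\exp\bigl(\frac1n\int_0^x\tr A\bigr)$. We say that \eqref{sys} \emph{has Birkhoff asymptotics} on an unbounded set if it has matrix solutions $U$ with $\|UE^{-1}-\alpha W\|_\infty\to0$ as $\la\to\infty$ in this set. In that case $W$ agrees a.e.\ with a uniform limit of continuous functions. As $\prod e^{g_j}=1$, the function $g$ also agrees a.e.\ with a continuous function. \emph{Continuity of $g$ is therefore necessary, and we assume it in the rest of this section.} Put
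\[
\delta(\la)=\inf_U\|\alpha^{-1}W^{-1}UE^{-1}-I\|_\infty,
\]
the infimum being over all matrix solutions of \eqref{sys}. Let $\delta_0(\la)$ be the same quantity for \eqref{pr}. Birkhoff asymptotics means that $\delta(\la)\to0$.

We shall need a description of the critical rays. For $n\ge3$ they are the rays $\arg\la=\pi s/n$, $s\in\mathbb Z$; for $n=2$ only odd $s$ occur. On such a ray the indices with equal $\Re\la b_j$ form disjoint pairs $(j,l)$, with
\begin{equation}\label{pair}
\la b_j=|\la|e^{i\pi r/n},\qquad \la b_l=|\la|e^{-i\pi r/n},\qquad 1\le r\le n-1,\quad r\equiv s\pmod2.
\end{equation}
Thus every $r=1,\dots,n-1$ occurs on one of the two sides of $\Gamma$.

Let $\omega_k(f,h)_q$ be the modulus of smoothness of order $k$ in $L_q$. For continuous $f$ we use the equivalence
\begin{equation}\label{Kf}
\omega_k(f,h)_q\asymp\inf_\varphi\bigl(\|f-\varphi\|_q+h^k\|\varphi^{(k)}\|_q\bigr),\qquad1\le q\le\infty,
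\end{equation}
and Marchaud's inequality $\omega_1(f,h)_q\le Ch\bigl(\|f\|_q+\int_h^{T/2}\omega_2(f,s)_qs^{-2}ds\bigr)$; see \cite[Chapters 2 and 6]{DL}. Our estimates are expressed through
\[
\Delta(\nu)=\omega_1(g,1/\nu)_\infty+\nu\,\omega_1(g,1/\nu)_2^2,\qquad M(\nu)=\nu\,\omega_2(g,1/\nu)_1.
\]
When the argument is omitted, it is $\nu=|\la|$.

\begin{Lemma}\label{l1}
{\rm(a)} For $0<h\le T/3$ there are real linear operators $f\mapsto f_h$ from $C[0,T]$ to $C^\infty[0,T]$ such that
\[
\|f-f_h\|_q+h^k\|f_h^{(k)}\|_q\le C\omega_k(f,h)_q,\qquad k=1,2,\quad1\le q\le\infty.
\]
{\rm(b)} If $f$ is continuous and $\omega_2(f,h)_1=O(h)$, then $\omega_1(f,h)_2=o(\sqrt h)$.
\end{Lemma}

\begin{proof}
Take a real $\phi\in C_0^\infty(0,1)$ with $\int\phi=1$ and $\int s\phi(s)\,ds=0$. Take a real smooth $\chi$ equal to $1$ on $[0,T/3]$ and to $0$ on $[2T/3,T]$. Put
\[
f^\pm(t)=\int_0^1\phi(s)f(t\pm hs)\,ds,\qquad f_h=\chi f^++(1-\chi)f^-.
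\]
Differentiating the kernel, we bound the left side in (a) by $C\|f\|_q$. By Taylor's formula it is also at most $Ch^k\|f^{(k)}\|_q$; note that derivatives of $\chi$ multiply only $f^+-f^-$ or its derivative. Now apply \eqref{Kf}. For (b), use $\omega_2(f,h)_2^2\le\omega_2(f,h)_\infty\,\omega_2(f,h)_1=o(h)$ and Marchaud's inequality.
\end{proof}

For a summable matrix $Q$, the product $ZE$ solves $z'=(\la B+Q)z$ exactly when
\begin{equation}\label{Z}
Z'=\la[B,Z]+QZ,\qquad[B,Z]=BZ-ZB.
\end{equation}
Let $\delta[Q]$ be the infimum of $\|Z-I\|_\infty$ over solutions of \eqref{Z}. The zero solution shows that $\delta,\delta_0,\delta[Q]\le1$. So, in proving an upper bound for one of these quantities, we may assume that the bound is small. Direct differentiation gives the following rule.

\smallskip
\noindent$(*)$ \emph{If $GE$ is a fundamental matrix of $u'=Lu$, then $GZE$ solves $u'=(L+L_1)u$ exactly when $Z$ solves \eqref{Z} with $Q=G^{-1}L_1G$.}
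\smallskip

Define an operator $\K$ on matrix functions by
\[
(\K Q)_{jl}(t)=\int_{t_{jl}}^te^{\la(b_j-b_l)(t-s)}Q_{jl}(s)\,ds,\qquad t_{jl}=\begin{cases}0,&j\ge l,\\T,&j<l.\end{cases}
\]
By \eqref{order} its kernels are bounded uniformly in $\wG$. Hence $\|\K Q\|_\infty\le C\|Q\|_1$. Also $(\K Q)'=\la[B,\K Q]+Q$. For continuous $S$ we understand $\K S'$ as a Stieltjes integral, defined by integration by parts. The matrix $\K(S'-\la[B,S])$ differs from $S$ only by boundary terms, so
\begin{equation}\label{KS}
\|\K(S'-\la[B,S])\|_\infty\le C\|S\|_\infty.
\end{equation}

\begin{Lemma}\label{l2}
Let $\la\in\wG$ and $Q,Q_*,R\in L_1$.

{\rm(a)} If $Q-Q_*=S'-\la[B,S]+R$ with $S$ absolutely continuous, then
\[
\delta[Q]\le C\bigl(\delta[Q_*]+\|S\|_\infty+\bigl\||S|(|Q|+|Q_*|)\bigr\|_1+\|R\|_1\bigr).
\]
The same holds with $Q$ and $Q_*$ interchanged.

{\rm(b)} $\delta[Q]\le C(1+\|Q\|_1)\|\K Q\|_\infty$ and $\|\K Q\|_\infty\le C(1+\|Q\|_1)\,\delta[Q]$.

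\noindent The constants depend only on $n$, $d$ and $T$.
\end{Lemma}

\begin{proof}
For small $\|R\|_1$ the equation $Z=I+\K(RZ)$ is solved by contraction. Thus $\delta[R]\le C\|R\|_1$. With $(*)$ this gives $\delta[Q_*+R]\le C(\delta[Q_*]+\|R\|_1)$. Now let $\|S\|_\infty\le1/2$. If $Z$ solves \eqref{Z} with the matrix
\[
Q_*+(I+S)^{-1}(R+QS-SQ_*),
\]
then $(I+S)Z$ solves \eqref{Z} with the matrix $Q$. This proves (a), whose hypothesis is symmetric in $Q$ and $Q_*$.

The first inequality in (b) is (a) with $S=\K Q$ and $Q_*=R=0$. For the second, write a solution of \eqref{Z} as $I+S$. Then $Q=S'-\la[B,S]-QS$, and \eqref{KS} applies.
\end{proof}

Let $A^0=\rho^{-1}\bigl(\Omega^{-1}A\Omega-\frac1n(\tr A)I\bigr)$, regarded as a function of $t$, and put $\Upsilon_A(\la)=\|\K A^0\|_\infty$. The matrix $A^0$ is summable and has zero diagonal. Approximating it in $L_1$ by smooth matrices with zero diagonal and integrating by parts, we see that $\Upsilon_A\to0$ in $\wG$ (compare \cite[Lemma 4]{SS}).

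\begin{Proposition}\label{p1}
In $\wG$ we have $\delta\le C(\delta_0+\Upsilon_A+\gamma)$ and $\delta_0\le C(\delta+\Upsilon_A+\gamma)$. In particular, \eqref{sys} and \eqref{pr} have Birkhoff asymptotics on the same subsets of $\wG$.
\end{Proposition}

\begin{proof}
After division of the unknown by $\alpha$, the two systems differ by the term $W(A^0+C^0)W^{-1}$, where $\|C^0\|_1\le C\gamma$. Let $WZE$ solve one of them, with $\|Z-I\|_\infty\le1/2$. Rule $(*)$ reduces the other to \eqref{Z} with $Q=\pm Z^{-1}(A^0+C^0)Z$. Here $\|Q\mp A^0\|_1\le C(\|Z-I\|_\infty+\gamma)$, and Lemma \ref{l2} completes the proof.
\end{proof}

\begin{Lemma}\label{l3}
Fix $c>0$. Let $\la\in\wG$, $c\le|\la|h\le1$, and
\[
Q_h=-\la[B,H-H_h]-H_h'.
\]
Let $Q_*$ be obtained from $Q_h$ by replacing with zeros any set of entries, possibly empty, for which $|\Re\la(b_j-b_l)|\ge c|\la|$. Then
\[
\delta_0\le C(\delta[Q_*]+\Delta),\qquad\delta[Q_*]\le C(\delta_0+\Delta).
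\]
\end{Lemma}

\begin{proof}
We may assume that $\Delta$ is small. Put $X=H-H_h$. Since $\Omega$ diagonalizes both $H$ and $H_h$, the substitution $u=\Omega e^{H_h}z$ turns \eqref{pr} into
\[
z'=(\la e^XBe^{-X}-H_h')z=(\la B+Q_h+R)z,\qquad|R|\le C|\la||X|^2.
\]
Also $W^{-1}u=e^{-X}z$. By Lemma \ref{l1}, $\|X\|_\infty+\|R\|_1\le C\Delta$ and
\begin{equation}\label{Qh}
\|Q_h\|_q\le C|\la|\,\omega_1(g,1/|\la|)_q.
\end{equation}
Lemma \ref{l2}(a) now proves the assertion for $Q_*=Q_h$.

In general put $S=\K(Q_h-Q_*)$. The kernels involved are at most $e^{-c|\la||t-s|}$ in modulus. Young's inequality and \eqref{Qh} give $\|S\|_q\le C\omega_1(g,1/|\la|)_q$. Hence $\|S\|_\infty+\|S\|_2\|Q_h\|_2\le C\Delta$, and we apply Lemma \ref{l2}(a) once more.
\end{proof}

Finally we choose the solutions in a canonical way. Let $Y=\alpha^{-1}W^{-1}U$, where $U$ is the solution of \eqref{sys} for which $Y(0)=I$. Let $D_k(\la)$ be the leading principal minor of $Y(T)$ of order $k-1$, with $D_1=1$, and let $e_k$ be the coordinate vectors. If $D_k\ne0$, there is a unique linear combination $Y_k$ of the columns of $Y$ such that
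\begin{equation}\label{bc}
(Y_k(0)-e_k)_j=0\quad(j\ge k),\qquad(Y_k(T))_j=0\quad(j<k).
\end{equation}

\begin{Lemma}\label{l4}
If $\la\in\wG$ and $\delta(\la)$ is small enough, then, uniformly in $t$,
\[
D_ke^{-\la T(b_1+\dots+b_{k-1})}=1+O(\delta),\qquad Y_k(t)e^{-\la b_kt}=e_k+O(\delta).
\]
\end{Lemma}

\begin{proof}
We have $Y=ZEZ(0)^{-1}$ with $\beta=\|Z-I\|_\infty$ arbitrarily close to $\delta$. The first formula follows from the Cauchy--Binet formula and \eqref{order}. Next write
\[
Y_k(t)e^{-\la b_kt}=Z(t)\sum_l\kappa_l\,e^{\la(b_l-b_k)(t-t_{lk})}e_l.
\]
The exponentials are bounded, so \eqref{bc} takes the form $(I+O(\beta))\kappa=e_k$. Hence $\kappa=e_k+O(\beta)$.
\end{proof}

\begin{Note}\label{hol}
If $C(\cdot,\la)$ is holomorphic in $\la$, then so are the $Y_k$. Thus the solutions in the theorems below can be chosen holomorphic for large $\la$, with the same remainder estimates.
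\end{Note}

\section{Main results for systems}

We begin with the inner sectors.

\begin{Theorem}\label{t1}
Under conditions {\rm(i)--(iii)} the following are equivalent:

{\rm(a)} system \eqref{sys} has Birkhoff asymptotics on one noncritical ray;

{\rm(b)} it has Birkhoff asymptotics in every inner sector;

{\rm(c)} $g$ is continuous and $\omega_1(g,h)_2=o(\sqrt h)$.

\noindent Moreover, for every continuous $g$,
\begin{equation}\label{two}
C^{-1}\min\{1,\Delta(|\la|)\}\le\delta_0(\la)\le C\Delta(|\la|),\qquad\la\in\Gamma_\eps.
\end{equation}
\end{Theorem}

\begin{proof}
Continuity of $g$ is necessary, and (c) then means that $\Delta\to0$. By Proposition \ref{p1} it suffices to prove \eqref{two}. The matrix $Q_h$ has zero diagonal, so in $\Gamma_\eps$ Lemma \ref{l3} applies with $Q_*=0$. This gives the upper bound. We prove the lower bound in three steps.

\emph{Step 1. Logarithms of the dominant solution.} Let $WZE$ solve \eqref{pr}, with $\beta=\|Z-I\|_\infty$ sufficiently small. Put $\mu=\mu_1+i\mu_2=\la b_1$; then $|\arg\mu|\le\pi/n-\eps$. The first column of $WZE$ has components
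\[
u_j=b_1^{j-1}e^{\mu t+w_j},\qquad w=g+\theta,\qquad\|\theta\|_\infty\le C\beta,
\]
with $\theta$ continuous. Since $u_j$ is absolutely continuous and has no zeros, $w$ is absolutely continuous. System \eqref{pr} becomes
\begin{equation}\label{ric}
w_j'=\mu(e^{\xi_j}-1),\qquad\xi=(P-I)\theta,\qquad\sum_j\xi_j=0.
\end{equation}
Let the superscript $0$ denote orthogonal projection onto the vectors whose coordinates sum to zero. On this subspace $P$ is unitary, with eigenvalues $e^{2\pi ir/n}$, $1\le r<n$. Hence, with $\eta=\Im\theta^0$,
\begin{equation}\label{cot}
|\theta^0|\le C|\xi|,\qquad|(P+I)\eta|\le\cot(\pi/n)\,|(P-I)\eta|.
\end{equation}
We have $g=w^0-\theta^0$ and $|(w^0)'|\le C|\la||\xi|$. Therefore
\begin{equation}\label{mod}
\omega_1(g,1/|\la|)_q\le C\|\xi\|_q,\qquad q=2,\infty.
\end{equation}

\emph{Step 2. A monotone function.} Put
\[
\Phi=\Re\sum_jw_j-|\eta|^2.
\]
Since $\sum w_j=\sum\theta_j$, we have $|\Phi|\le C\beta$. Since $g$ is real, $\eta=\Im w^0$ is absolutely continuous. Write $\xi=a+ib$ with real vectors $a,b$. Then $b=(P-I)\eta$ and $2\eta\cdot b=-|b|^2$. By \eqref{ric},
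\begin{align*}
\Phi'&=\tfrac12\Re\Bigl(\mu\sum_j\xi_j^2\Bigr)-2\eta\cdot\Im(\mu\xi)+O(|\la||\xi|^3)\\
&=\tfrac12\mu_1(|a|^2-|b|^2)-\mu_2\,a\cdot b+\mu_1|b|^2-2\mu_2\,a\cdot\eta+O(|\la||\xi|^3)\\
&=\tfrac12\mu_1|\xi|^2-\mu_2\,a\cdot(P+I)\eta+O(|\la||\xi|^3).
\end{align*}
By \eqref{cot}, the quadratic part is at least
\[
\tfrac12\bigl(\mu_1-|\mu_2|\cot(\pi/n)\bigr)|\xi|^2\ge\tfrac12|\la||\xi|^2\sin\eps.
\]
As $|\xi|\le C\beta$, for small $\beta$ we obtain $\Phi'\ge\frac14|\la||\xi|^2\sin\eps$.

\emph{Step 3. The lower bound.} Integration gives $|\la|\|\xi\|_2^2\le C\beta$. With $\|\xi\|_\infty\le C\beta$ and \eqref{mod}, this yields $\Delta\le C\beta$. Thus either $\delta_0$ exceeds a fixed positive number or $\Delta\le C\delta_0$.
\end{proof}

We turn to the extended sectors. For a real $v\in C[0,T]$ let $y$ be the solution of
\begin{equation}\label{imp}
-(e^{2v}y')'=\nu^2e^{2v}y,\qquad(e^vy)(0)=1,\quad(e^vy')(0)=i\nu.
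\end{equation}
We write $v\in\N$ if $e^vy=e^{i\nu t}+o(1)$ and $e^vy'=i\nu(e^{i\nu t}+o(1))$, uniformly in $t$, as $\nu\to+\infty$.

Equation \eqref{imp} is the principal system with $n=2$, $g=(-v,v)$ and $\la=i\nu$, written for $u=(y,e^{2v}y'/(i\nu))$. Take $B=\diag\{1,-1\}$. The columns of $WY$ then correspond to $y$ and $\bar y$, so $v\in\N$ means that $\|Y-E\|_\infty\to0$. Since $Y=ZEZ(0)^{-1}$ and $E$ is unitary, this is equivalent to $\delta_0(i\nu)\to0$ for that system.

\begin{Theorem}\label{t2}
Suppose that {\rm(i)--(iii)} hold and that $a_j=a_{n-j}$ for $1\le j<n$. Put
\begin{equation}\label{vr}
v_r=\frac1{2n\sin(\pi r/n)}\sum_{s=1}^n\cos\frac{2\pi rs}n\,\log a_s,
\end{equation}
regarded as a function of $t$. The following are equivalent:

{\rm(a)} system \eqref{sys} has Birkhoff asymptotics in the closure of one sector;

{\rm(b)} it has Birkhoff asymptotics in every extended sector;

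{\rm(c)} $g$ is continuous, $\omega_1(g,h)_2=o(\sqrt h)$, and $v_r\in\N$ for $1\le r\le n/2$.
\end{Theorem}

\begin{proof}
By Proposition \ref{p1} we may consider the principal system. By Theorem \ref{t1}, each of (a)--(c) implies that $g$ is continuous and $\Delta\to0$, so we assume this. Clearly (b) implies (a).

\emph{Step 1. The critical rays.} Let $\la$ lie on a side of $\Gamma$ and let $h=1/|\la|$. In Lemma \ref{l3} keep only the entries that belong to the pairs \eqref{pair}. Then $Q_*$ is a direct sum of $2\times2$ blocks and zeros. The diagonal blocks of a solution of \eqref{Z} solve the block equations, and a direct sum of such solutions solves \eqref{Z}. Hence $\delta[Q_*]$ is the maximum of the corresponding quantities for the blocks.

For a pair \eqref{pair} put $\zeta=b_l/b_j=e^{-2\pi ir/n}$. Summation by parts and the symmetry of the $a_s$ give
\[
H_{jl}=\frac1{n(\zeta-1)}\sum_s\zeta^s\log a_s=\kappa v_r,
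\]
where $\kappa$ is a constant of modulus one. Also $\la(b_j-b_l)=2i\nu$ with $\nu=|\la|\sin(\pi r/n)$. The entries $(j,l)$ and $(l,j)$ of $Q_h$ are therefore $-\kappa q$ and $-\bar\kappa\bar q$, where
\[
q=2i\nu\bigl(v_r-(v_r)_h\bigr)+(v_r)_h'.
\]
For equation \eqref{imp} with $v=v_r$ and the same $h$, the corresponding entries are $q$ and $\bar q$. The two $2\times2$ equations \eqref{Z} are thus conjugate by a constant diagonal unitary matrix. Apply Lemma \ref{l3} to both systems. Since $\Delta\to0$, we find that $\delta_0\to0$ on the ray if and only if $v_r\in\N$ for all $r$ that occur on it.

Every $r$ occurs on some side of $\Gamma$, and $v_{n-r}=v_r$. So (a) implies (c), and (c) implies that $\delta_0\to0$ on all critical rays.

\emph{Step 2. The closed sector.} Assume (c). By Step 1 and Theorem \ref{t1}, $\delta_0\to0$ on the sides and on the bisector of any sector $\Gamma$. Put
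\[
f_k=D_ke^{-\la T(b_1+\dots+b_{k-1})}-1,\qquad F_k=(1+f_k)Y_k(t)e^{-\la b_kt}-e_k.
\]
By Cramer's rule, $D_kY_k$ is a polynomial in the entries of $Y(t)$ and $Y(T)$. So $f_k$ and $F_k$ are entire in $\la$, and they are bounded by $Ce^{C|\la|}$ by Gronwall's inequality. By Lemma \ref{l4} they tend to zero on the three rays, uniformly in $t$.

Consider one half of $\Gamma$. Its opening is at most $\pi/2$. Given $\beta>0$, take $\la_*$ far out on the bisector of this half. The products of $f_k$ and $F_k$ with $\la/(\la+\la_*)$ are then at most $\beta$ in modulus on its sides, for all $t$. By the Phragm\'en--Lindel\"of theorem the same bound holds inside. Hence $f_k,F_k\to0$ uniformly in $\overline\Gamma$, and the solutions $WY_k$ show that $\delta_0\to0$ there.

\emph{Step 3. The extended sector.} Write $\la=\la'+z$ with $\la'\in\overline\Gamma$ and $|z|\le d$. Let $WZe^{\la'tB}$ solve \eqref{pr} at $\la'$. Rule $(*)$ with $G=WZ$ reduces \eqref{pr} at $\la$ to equation \eqref{Z} with $Q=z(Z^{-1}BZ-B)$. By Lemma \ref{l2}, $\delta_0(\la)\le C\delta_0(\la')$. This proves (b).
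\end{proof}

On the integral Zygmund class the criterion becomes linear, and no symmetry is needed. For continuous $g$ put
\[
\Upsilon(\la)=\|\K H'\|_\infty,\qquad\Lambda(\nu)=\max_{0\le t\le T}\Bigl|\int_0^te^{i\nu s}\,dg(s)\Bigr|=\Lambda(-\nu).
\]

\begin{Theorem}\label{t3}
Let {\rm(i)--(iii)} hold and let $g$ be continuous. Then in $\wG$
\begin{equation}\label{zyg}
\delta_0\le C\bigl((1+M)\Upsilon+\Delta\bigr),\qquad\Upsilon\le C(1+M)(\delta_0+\Delta),\qquad\Upsilon\le C(M+\Delta).
\end{equation}
If $\omega_2(g,h)_1=O(h)$, then each of the properties {\rm(a), (b)} in Theorem \ref{t2} is equivalent to $\Lambda(\nu)\to0$ as $\nu\to\infty$. If $\omega_2(g,h)_1=o(h)$, then these properties hold.
\end{Theorem}

\begin{proof}
\emph{Step 1. The estimates.} Let $h=1/|\la|$ and $X=H-H_h$. Let $S$ be the matrix with zero diagonal such that $\la[B,S]=H_h'$, and put $\widetilde Q=-\la[B,X]-S'$. Then
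\[
Q_h-\widetilde Q=S'-\la[B,S],\qquad\widetilde Q+H'=(X-S)'-\la[B,X-S].
\]
By Lemma \ref{l1}, $\|S\|_q\le C\omega_1(g,h)_q$ and $\|\widetilde Q\|_q\le C|\la|\,\omega_2(g,h)_q$. Using \eqref{Qh} and $\omega_2\le2\omega_1$, we get
\[
\|\widetilde Q\|_1\le CM,\qquad\|S\|_\infty+\|S\|_2\bigl(\|Q_h\|_2+\|\widetilde Q\|_2\bigr)\le C\Delta.
\]
Lemmas \ref{l3} and \ref{l2}(a), together with \eqref{KS}, give
\[
\delta_0\le C(\delta[\widetilde Q]+\Delta),\qquad\delta[\widetilde Q]\le C(\delta_0+\Delta),\qquad\|\K\widetilde Q+\K H'\|_\infty\le C\omega_1(g,h)_\infty.
\]
The matrix $G=\K H'$ satisfies $H(t)-H(s)=G(t)-G(s)-\la\int_s^t[B,G]$, so
\begin{equation}\label{omU}
\omega_1(g,1/|\la|)_\infty\le C\Upsilon(\la).
\end{equation}
The first two inequalities in \eqref{zyg} now follow from Lemma \ref{l2}(b) applied to $\widetilde Q$. The third follows from $\|\K\widetilde Q\|_\infty\le CM$.

\emph{Step 2. Comparison of $\Upsilon$ and $\Lambda$.} Suppose that $\Upsilon\to0$ on the sides of $\Gamma$. For a pair \eqref{pair} and $\nu=2|\la|\sin(\pi r/n)$ we have $\bigl|\int_0^te^{-i\nu s}dH_{jl}\bigr|\le2\Upsilon$. As $r$ runs through $1,\dots,n-1$, the functions $H_{jl}$ run through all discrete Fourier coefficients of $g$ except the zeroth, which vanishes. Hence $\Lambda\to0$.

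Conversely, let $\Lambda\to0$ and $\la\in\wG$. Consider the entry $(j,l)$ of $\K H'$ with $j>l$; the case $j<l$ is symmetric. Write $\la(b_j-b_l)=\eta+i\nu$, so that $\eta\le2d$. If $|\nu|\ge|\eta|$, then $|\nu|\ge c|\la|$. The factor $e^{\eta(t-s)}$ is monotone and bounded, so integration by parts bounds the entry by $C\Lambda(\nu)$. If $|\nu|<|\eta|$, then $\eta\le-c|\la|$. Splitting $[0,t]$ into intervals of length $1/|\la|$ and summing a geometric series, we bound the entry by $C\omega_1(g,1/|\la|)_\infty$. Thus $\Upsilon\to0$ in $\wG$.

Finally, if $M$ is bounded, then $\Delta\to0$ by Lemma \ref{l1}(b). The remaining assertions follow from \eqref{zyg} and Proposition \ref{p1}.
\end{proof}

\begin{Corollary}\label{bv}
Let $g$ be continuous and of bounded variation. Then \eqref{sys} has Birkhoff asymptotics in all inner sectors. It has Birkhoff asymptotics in the extended sectors if and only if $\int_0^Te^{i\nu t}dg\to0$ as $\nu\to\infty$. Moreover, $C^{-1}\Upsilon\le\delta_0\le C\Upsilon$ in $\wG$.
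\end{Corollary}

\begin{proof}
Here $\omega_1(g,h)_1=O(h)$. So $M$ and $\Upsilon$ are bounded, and $\Delta\le C\omega_1(g,1/|\la|)_\infty\to0$. This modulus is at most $C\Upsilon$ by \eqref{omU}. It is also at most $C\delta_0$ by \eqref{mod}, whose proof does not restrict $\arg\la$. Thus \eqref{zyg} gives the two-sided estimate.

It remains to recall a classical property of Rajchman measures. If $\int_0^Te^{i\nu t}dg\to0$, then $\int_0^Te^{i\nu t}\varphi\,dg\to0$ for trigonometric polynomials $\varphi$. By density this holds uniformly on compact subsets of $L_1(|dg|)$. The indicators of the intervals $[0,t]$ form such a subset, because $|dg|$ has no atoms. Hence $\Lambda\to0$.
\end{proof}

\section{Asymptotics for equations with distribution coefficients}

We use the regularization of Mirzoev and Shkalikov \cite{MS}, in the form given in \cite[\S4]{SS}.

\begin{Proposition}\label{reg}
Under conditions \eqref{cond} there is a summable matrix $F=(f_{jk})_{j,k=1}^n$ with
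\[
f_{jk}=0\ \ (k>j+1),\qquad f_{j,j+1}=1\ \ (j\ne m),\qquad f_{m,m+1}=\frac1{\tau_0},\qquad\tr F=\frac{2i\sigma_0}{\tau_0},
\]
such that \eqref{eq} is equivalent to the system $d\mathbf y/dx=(F+\la^n\varrho\,e_ne_1^{\top})\mathbf y$ for the vector of quasi-derivatives $\mathbf y=(y^{[0]},\dots,y^{[n-1]})^\top$, $y^{[0]}=y$.
\end{Proposition}

Define a function $f$ on $[0,T]$ by
\[
f=(\log\varrho,\log\tau_0)\circ p^{-1}\quad(m\ge2),\qquad f=\log(\varrho\tau_0)\circ p^{-1}\quad(m=1).
\]

\begin{Theorem}\label{t4}
Assume only \eqref{cond}.

{\rm(1)} Formulas \eqref{asym} hold on one noncritical ray, or equivalently in all inner sectors, if and only if $f$ is continuous and $\omega_1(f,h)_2=o(\sqrt h)$.

{\rm(2)} They hold in the closure of one sector, or equivalently in all extended sectors, if and only if the condition in {\rm(1)} holds and
\[
\frac{\log\varrho-(-1)^r\log\tau_0}{2n\sin(\pi r/n)}\circ p^{-1}\in\N,\qquad r=1,\dots,m.
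\]

{\rm(3)} If $f$ is continuous and $\omega_2(f,h)_1=O(h)$, then the condition in {\rm(2)} is equivalent to
\begin{equation}\label{lin}
\max_{0\le t\le T}\Bigl|\int_0^te^{i\nu s}\,df(s)\Bigr|\to0\qquad(\nu\to\infty).
\end{equation}
It is satisfied if, in addition, $\omega_2(f,h)_1=o(h)$.

Whenever \eqref{asym} holds, the solutions can be chosen holomorphic in $\la$, with
\[
\|\zeta_{jk}\|_\infty\le C\bigl((1+M)\Upsilon+\Delta+\Upsilon_A+|\la|^{-1}\bigr).
\]
In inner sectors the term $(1+M)\Upsilon$ can be omitted.
\end{Theorem}

\begin{proof}
Put $u_j=\la^{1-j}y^{[j-1]}$ in Proposition \ref{reg}. We obtain \eqref{sys} with $a_m=1/\tau_0$, $a_n=\varrho$ and $a_j=1$ for the other $j$. The matrix $A$ is the diagonal of $F$, and $\gamma=O(|\la|^{-1})$. The equations defining $g$ give
\[
e^{g_{j+1}}=\rho^{\,j-\frac{n-1}2}\tau_0^{\mp\frac12},
\]
with the signs as in \eqref{asym}. So \eqref{asym} is exactly Birkhoff asymptotics for this system. The components of $g$ are linear combinations of those of $f$ with constant coefficients, and conversely. Finally $a_j=a_{n-j}$, and the functions \eqref{vr} are those listed in (2). Apply Theorems \ref{t1}--\ref{t3}, Proposition \ref{p1} and Remark \ref{hol}.
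\end{proof}

The smoothness conditions can be checked in the original variable.

\begin{Corollary}\label{cx}
Let $\tau_0$ and $\varrho$ be positive and continuous on $[0,1]$. For $m\ge2$ this is necessary for \eqref{asym}.

{\rm(a)} If $\omega_1(\tau_0,h)_2+\omega_1(\varrho,h)_2=o(\sqrt h)$, then \eqref{asym} holds in the inner sectors. For $m\ge2$ the converse is true.

{\rm(b)} If $\omega_2(\tau_0,h)_1+\omega_2(\varrho,h)_1=O(h)$, then \eqref{asym} holds in the extended sectors if and only if \eqref{lin} holds. If this sum is $o(h)$, then \eqref{asym} holds in all extended sectors.
\end{Corollary}

\begin{proof}
Now $p$ is a $C^1$ diffeomorphism. By \eqref{Kf}, composition with $p^{-1}$ preserves the order of $\omega_1(\cdot,h)_2$. So does taking the logarithm of a positive continuous function. This proves (a).

For (b), let $\varphi$ be a smooth function of the pair $a=(\tau_0,\varrho)$. Taylor's formula gives $\omega_2(\varphi,h)_1\le C(\omega_2(a,h)_1+\omega_1(a,h)_2^2)$, and the last term is $o(h)$ by Lemma \ref{l1}(b). Put $\kappa=1/\rho$ and apply Lemma \ref{l1}(a) in the variable $x$. Then
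\[
(\varphi_h\circ p^{-1})'=\psi_1+\psi_2,\qquad\psi_1=(\varphi_h'\kappa_h)\circ p^{-1},\quad\psi_2=\bigl(\varphi_h'(\kappa-\kappa_h)\bigr)\circ p^{-1}.
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\omega_2(\varphi\circ p^{-1},h)_1&\le C\|\varphi-\varphi_h\|_1+h^2\|\psi_1'\|_1+2h\|\psi_2\|_1\\
&\le C\bigl(\omega_2(\varphi,h)_1+\omega_1(\varphi,h)_2\,\omega_1(\kappa,h)_2\bigr).
\end{align*}
Thus $\omega_2(f,h)_1\le C\omega_2(a,h)_1+o(h)$, and Theorem \ref{t4}(3) applies.
\end{proof}

\begin{Note}
For absolutely continuous $a$ we have $\omega_2(a,h)_1\le h\,\omega_1(a',h)_1=o(h)$. So (b) covers all equations in \cite[Theorem 4]{SS}. It also covers the coefficient $2+\sum_{k\ge1}k^{-1/2}2^{-k}\cos2^kx$, which is differentiable almost nowhere \cite{Zy}. Part (a) covers all H\"older coefficients of exponent greater than $1/2$. If $\tau_0=\varrho=e^v$, where $v$ is the Cantor function, then by Corollary \ref{bv} formulas \eqref{asym} hold in every inner sector but in the closure of no sector $\Gamma$.
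\end{Note}

It is natural to ask whether \eqref{lin}, or some other linear condition, could replace the condition in Theorem \ref{t4}(2) in general. The answer is negative for every order, even for coefficients arbitrarily close to Lipschitz.

\begin{Theorem}\label{t5}
Let $m\ge1$, and let $\psi\ge1$ be a function on $(0,1]$ with $\psi(h)\to\infty$ as $h\to0$. There are a number $s_0\in(0,1)$ and a real function $v$ on $[0,1]$ with $|v(x+h)-v(x)|\le h\psi(h)$ that have the following property. Formulas \eqref{asym} hold in all extended sectors for $\tau_0=\varrho=e^v$, but in the closure of no sector $\Gamma$ for $\tau_0=\varrho=e^{s_0v}$.
\end{Theorem}

Condition \eqref{lin} does not distinguish $v$ from $s_0v$. Hence the hypothesis $O(h)$ in Theorem \ref{t4}(3) cannot be replaced by $O(h\psi(h))$.

\begin{proof}
We may assume that $\psi(h)\le h^{-1/4}$. Here $t=x$, and the condition in Theorem \ref{t4}(1) holds for $v$ and for $s_0v$. Let $\mathcal C\subset(0,1)$ be the set of numbers $c_r=1/(n\sin(\pi r/n))$ with odd $r\le m$. By Theorem \ref{t4}(2) it suffices to arrange that
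\begin{equation}\label{goal}
cv\in\N\quad(c\in\mathcal C),\qquad s_0c_1v\notin\N.
\end{equation}

Put $J(z)=\left(\begin{smallmatrix}0&z\\\bar z&0\end{smallmatrix}\right)$, and let $\Pi[q]$ solve $\Pi'=J(q)\Pi$, $\Pi(0)=I$. If $v$ is continuous on $[0,1]$ and locally Lipschitz on $[0,1)$, then the matrix $Y$ of equation \eqref{imp} satisfies $Y'=(i\nu B+J(v'))Y$ on $[0,1)$. Thus $E^{-1}Y=\Pi[v'e^{-2i\nu t}]$, and
\begin{equation}\label{NPi}
v\in\N\iff\sup_{t<1}\bigl|\Pi[v'e^{-i\nu t}](t)-I\bigr|\to0\quad(\nu\to+\infty).
\end{equation}
Integrate by parts in the identity $\Pi[q]^{-1}\Pi[\tilde q]-I=\int_0^t\Pi[q]^{-1}J(\tilde q-q)\Pi[\tilde q]$. This gives
\begin{equation}\label{cont}
\|\Pi[\tilde q]-\Pi[q]\|_\infty\le C\max_t\Bigl|\int_0^t(\tilde q-q)\Bigr|,
\end{equation}
where $C$ depends only on a bound for $\|q\|_1+\|\tilde q\|_1$.

\emph{Step 1. Short closed words.} A \emph{word} is a finite sequence $w=(z_1,\dots,z_L)$ of complex numbers. Its length is $\sum|z_j|$, and we put $w(s)=e^{sJ(z_L)}\cdots e^{sJ(z_1)}$. Products and inverses of such functions again come from words. Multiplying all letters by $e^{i\phi}$ conjugates $w(s)$ by a diagonal unitary matrix. We claim that there are arbitrarily short words with
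\begin{equation}\label{word}
w(c)=I\quad(c\in\mathcal C),\qquad w(\cdot)\not\equiv I.
\end{equation}

The polar decomposition in $SU(1,1)$ gives $e^{J(i\eps)}e^{J(\eps)}=e^{J(z)}D$, with $D$ diagonal and unitary. Comparing upper right entries, we find $\sinh|z|=2^{-1/2}\sinh2\eps$. Hence $\sqrt2\,\eps<|z|<2\eps$. So the word $(\eps,i\eps,-z)$ takes the value $D$ at $s=1$, and the sum of its letters is not zero. Rotate the letters to make this sum positive, and append the complex conjugate word. The resulting word takes the value $\bar DD=I$ at $s=1$, and the sum of its letters is positive. After scaling and rotation we obtain, for each $c\in\mathcal C$, a word $\tilde w$ of length $O(\eps)$ with
\[
\tilde w(c)=I,\qquad\tilde w(s)=I+sJ(\zeta)+O(s^2),
\]
where $\zeta\ne0$ has any prescribed argument.

Suppose that a word $w$ equals $I$ on part of $\mathcal C$ and that $w(s)=I+s^kX+O(s^{k+1})$ with $X\ne0$. Since $\det w=1$, we have $\tr X=0$. Hence $X$ does not commute with both $J(1)$ and $J(i)$, and we can choose $\zeta$ with $[X,J(\zeta)]\ne0$. The commutator
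\[
w\tilde ww^{-1}\tilde w^{-1}=I+s^{k+1}[X,J(\zeta)]+O(s^{k+2})
\]
is not identically $I$, and it equals $I$ wherever $w$ or $\tilde w$ does. Induction over $\mathcal C$ proves the claim.

\emph{Step 2. Repetition.} For $k\ge1$ take a word $w_k$ of length at most $2^{-k}$ satisfying \eqref{word}. The functions $w_k(s)$ are entire, so there is $s_0\in(0,1)$ such that $G_k=w_k(s_0c_1)\ne I$ for all $k$. Some positive power of $G_k$ is at distance more than $1/2$ from $I$. Otherwise the means $A_N=N^{-1}\sum_{j=0}^{N-1}G_k^j$ would satisfy $|A_N^{-1}|\le2$, and $G_k-I=N^{-1}(G_k^N-I)A_N^{-1}$ would tend to zero.

Repeat $w_k$ the corresponding number of times, and call the resulting word $(z_1,\dots,z_L)$. Its value at $s_0c_1$ is at distance more than $1/2$ from $I$. On the other hand, complete periods cancel at the points of $\mathcal C$, so
\begin{equation}\label{part}
|e^{cJ(z_j)}\cdots e^{cJ(z_1)}-I|\le C2^{-k}\qquad(j\le L,\ c\in\mathcal C).
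\end{equation}
Here and below, the constants in front of $2^{-k}$ are absolute.

\emph{Step 3. Separation of scales.} Let $I_k=[1-2^{1-k},1-2^{-k}]$ and let $t_0$ be its left endpoint. For $0<\theta\le1/2$ put $t_j=t_0+2^{-k}\theta^{L-j}$, $1\le j\le L$. Define $q_k=z_j/(t_j-t_{j-1})$ on $(t_{j-1},t_j)$, and $q_k=0$ outside $I_k$. Then $\|q_k\|_1$ does not depend on $\theta$, and $|\Pi[s_0c_1q_k](1)-I|>1/2$. We claim that, for small $\theta$,
\begin{equation}\label{allxi}
\|\Pi[cq_ke^{-i\xi t}]-I\|_\infty\le C2^{-k}\qquad(\xi\in\mathbb R,\ c\in\mathcal C).
\end{equation}

By a unitary conjugation we may replace $e^{-i\xi t}$ with $e^{-i\xi(t-t_0)}$. Let $j_0\ge0$ be the last index for which $|\xi|(t_{j_0}-t_0)\le\sqrt\theta$. On the first $j_0$ intervals replace the exponential by $1$. Leave the next interval unchanged. On the remaining intervals, where $|\xi|(t_j-t_{j-1})\ge1/(2\sqrt\theta)$, replace the function by zero. These changes alter its primitive by at most $4\sqrt\theta\,\|q_k\|_1$. For the modified function, \eqref{allxi} follows from \eqref{part} and $|z_j|\le2^{-k}$. By \eqref{cont}, the claim holds once $\theta$ is small enough, uniformly in $\xi$. Fix such a $\theta$.

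\emph{Step 4. Construction of $v$.} Put
\[
\varphi_k(t)=2\Re\int_0^te^{iN_ks}q_k(s)\,ds,\qquad v=\sum_{k\ge1}\varphi_k,
\]
where the numbers $N_k\ge k$ are to be chosen. The Lipschitz constant of $\varphi_k$ is at most $2\|q_k\|_\infty$, and $\|\varphi_k\|_\infty=O(1/N_k)$ for fixed $k$. So for large $N_k$ we have $|\varphi_k(t+h)-\varphi_k(t)|\le2^{-k}h\psi(h)$ for all $h$. Then $v$ has the required modulus of continuity and is locally Lipschitz on $[0,1)$. Next,
\[
\varphi_k'e^{-i\nu t}=q_ke^{-i(\nu-N_k)t}+\bar q_ke^{-i(\nu+N_k)t}.
\]
The primitive of the last term is $O(1/N_k)$, uniformly in $\nu\ge0$. By \eqref{cont} and Step 3, we can take $N_k$ so large that
\begin{gather*}
\beta_k(\nu):=\max_{c\in\mathcal C}\|\Pi[c\varphi_k'e^{-i\nu t}]-I\|_\infty\le C2^{-k}\qquad(\nu\ge0),\\
\bigl|\Pi[s_0c_1\varphi_k'e^{-iN_kt}](1)-I\bigr|\ge1/4.
\end{gather*}
For fixed $k$, \eqref{cont} also gives $\beta_k(\nu)\to0$ as $\nu\to\infty$. The intervals $I_k$ do not overlap. By dominated convergence, for $c\in\mathcal C$,
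\[
\sup_{t<1}\bigl|\Pi[cv'e^{-i\nu t}](t)-I\bigr|\le\prod_k\bigl(1+\beta_k(\nu)\bigr)-1\to0.
\]
Thus $cv\in\N$ by \eqref{NPi}. If $s_0c_1v$ belonged to $\N$, its transfer matrices across the intervals $I_k$ would tend to $I$ as $\nu\to\infty$, uniformly in $k$. This fails at $\nu=N_k$, which proves \eqref{goal}.
\end{proof}

We close with the case $n=2$. There only the product $\varrho\tau_0$ matters, and the single function in Theorem \ref{t4}(2) is $\frac14\log(\varrho\tau_0)\circ p^{-1}$. Part (2) then says that, under the condition in (1), one may discard the lower order terms and test the asymptotics on the critical line alone. Theorem \ref{t3} describes $\N$ explicitly within the integral Zygmund class. Outside that class we have no description of $\N$ simpler than its definition, and the proof of Theorem \ref{t5} shows that $\N$ is not a linear space.

\begin{thebibliography}{99}
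\bibitem{BD} R.~V.~Bessonov, S.~A.~Denisov, \emph{A spectral Szeg\H{o} theorem on the real line}, Adv. Math. 359 (2020); arXiv:1711.05671.
\bibitem{Bi} G.~D.~Birkhoff, \emph{On the asymptotic character of the solutions of certain linear differential equations containing a parameter}, Trans. Amer. Math. Soc. 9 (1908), 219--231.
\bibitem{Bo} N.~P.~Bondarenko, \emph{Spectral data asymptotics for the higher-order differential operators with distribution coefficients}, arXiv:2208.12956.
\bibitem{CDS} F.~Colombini, E.~De Giorgi, S.~Spagnolo, \emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa (4) 6 (1979), 511--559.
\bibitem{De} S.~A.~Denisov, \emph{The strong version of nonlinear Carleson conjecture fails}, arXiv:2605.01658.
\bibitem{DL} R.~A.~DeVore, G.~G.~Lorentz, \emph{Constructive Approximation}, Springer, 1993.
\bibitem{FZ} F.~Fanelli, E.~Zuazua, \emph{Weak observability estimates for 1-D wave equations with rough coefficients}, arXiv:1305.0530.
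\bibitem{HL} W.~A.~Harris, D.~A.~Lutz, \emph{A unified theory of asymptotic integration}, J. Math. Anal. Appl. 57 (1977), 571--586.
\bibitem{HW} P.~Hartman, A.~Wintner, \emph{Asymptotic integrations of linear differential equations}, Amer. J. Math. 77 (1955), 45--86.
\bibitem{KS1} A.~P.~Kosarev, A.~A.~Shkalikov, \emph{Asymptotic representations of solutions of $n\times n$ systems of ordinary differential equations with a large parameter}, Math. Notes 116:2 (2024), 283--302.
\bibitem{KS2} A.~P.~Kosarev, A.~A.~Shkalikov, \emph{Asymptotic expansions of solutions to $n\times n$ systems of ordinary differential equations with a large parameter}, Math. Notes 116:6 (2024), 1312--1325.
\bibitem{Ku} M.~A.~Kuznetsova, \emph{On solutions of systems of differential equations on half-line with summable coefficients}, Lobachevskii J. Math. 45:6 (2024); arXiv:2405.05009.
\bibitem{Ly} T.~J.~Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana 14 (1998), 215--310.
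\bibitem{MS} K.~A.~Mirzoev, A.~A.~Shkalikov, \emph{Differential operators of even order with distribution coefficients}, Math. Notes 99:5 (2016), 779--784.
\bibitem{MTT} C.~Muscalu, T.~Tao, C.~Thiele, \emph{A counterexample to a multilinear endpoint question of Christ and Kiselev}, Math. Res. Lett. 10 (2003), 237--246.
\bibitem{Ry} V.~S.~Rykhlov, \emph{Asymptotical formulas for solutions of linear differential systems of the first order}, Results Math. 36 (1999), 342--353.
\bibitem{SS} A.~M.~Savchuk, A.~A.~Shkalikov, \emph{Asymptotic analysis of solutions of ordinary differential equations with distribution coefficients}, Sb. Math. 211:11 (2020), 1623--1659; arXiv:1704.02736. Statement numbers refer to the arXiv text.
\bibitem{SV} A.~A.~Shkalikov, V.~E.~Vladykina, \emph{Asymptotics of the solutions of the Sturm--Liouville equation with singular coefficients}, Math. Notes 98:6 (2015), 891--899.
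\bibitem{Ta} S.~Tarama, \emph{Energy estimate for wave equations with coefficients in some Besov type class}, Electron. J. Differential Equations 2007, No.~85, 1--12.
\bibitem{Zy} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge Univ. Press, 1959, Chapters II and V.
\end{thebibliography}
\end{document}
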